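\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Tm}{\mathscr{T}}
\newcommand{\Nm}{\mathscr{N}}
\newcommand{\Mm}{\mathscr{M}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\yh}{\mathbf{y}^{\mathbf{h}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cfin}{c_{\mathrm{fin}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
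\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Manin--Peyre conjecture in type $T$]{An elementary proof of the
Manin--Peyre conjecture for smooth spherical varieties of semisimple rank one
and type $T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomer, Br\"udern, Derenthal and Gagliardi proved the Manin--Peyre conjecture
for smooth split spherical almost Fano varieties of semisimple rank one and
type $T$, under certain combinatorial hypotheses. We give a short elementary
proof that needs none of these hypotheses.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Manin's conjecture}

Let $X$ be a smooth Fano or almost Fano variety over $\Q$ of Picard rank $r$,
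equipped with an anticanonical height $H$. Write $N(B)$ for the number of
rational points of height at most $B$ in a suitable dense open subset $U$. The
conjecture of Manin \cite{FMT} and Peyre \cite{Pe1,Pe3} is the assertion that
\begin{equation}\label{MP}
 N(B)=(1+o(1))\,c_X B(\log B)^{r-1},
\end{equation}
where Peyre's constant $c_X$ is essentially the volume of a polytope times a
Tamagawa number. In general a thin set has to be removed, but an open subset
will do for the varieties considered here.

\subsection{Spherical varieties}

A normal variety with an action of a connected reductive group is spherical if
it contains a dense Borel orbit. In semisimple rank one the group can be taken
to be $\mathrm{SL}_2\times\Gm^n$. One speaks of \emph{type $T$} if the generic
stabilizer projects onto a maximal torus of $\mathrm{SL}_2$. A smooth
projective split variety of this type has Cox ring
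\begin{equation}\label{cox}
 \Q[a,b,c,d,y_1,\dots,y_s]/(ad-bc-\yh),\qquad
 \deg a=\deg c,\quad \deg b=\deg d,
\end{equation}
where $\yh=y_1^{h_1}\cdots y_s^{h_s}$ with $h_1\ge1$ and $h_2,\dots,h_s\ge0$;
see Section~\ref{sec:sph}. We let $U$ be the set on which no Cox coordinate
vanishes. A set $\Mm$ of monic anticanonical monomials without common zero on
$X$ defines an anticanonical height, given in Cox coordinates $\xv$ by
\begin{equation}\label{monheight}
 H=\prod_v\max_{M\in\Mm}|M(\xv)|_v .
\end{equation}

\begin{theorem}\label{main}
Let $X$ be a smooth projective split spherical variety over $\Q$ of semisimple
rank one and type $T$, and let $H$ be a height of the form \eqref{monheight}.
Then \eqref{MP} holds with Peyre's constant.
\end{theorem}

This contains the main theorem of Blomer, Br\"udern, Derenthal and Gagliardi
\cite[Theorem~10.1]{BBDG}. They assume in addition that an ambient toric
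variety is regular, that the colored fan has a maximal cone without colors,
that the coprimality conditions avoid a certain shape, and that a list of
polytopes have small dimension. The last condition is checked by computer in
their examples. The three theorems in their introduction now follow without
any such verification.

\begin{cor}\label{examples}
The Manin--Peyre conjecture holds for the smooth Fano threefolds
$X_1,\dots,X_4$, the higher-dimensional smooth Fano varieties $X_5,\dots,X_8$
and the singular Fano threefold $X^\dagger$ of
\cite[Theorems~1.1--1.3]{BBDG}.
\end{cor}

We deduce Theorem~\ref{main} from Theorem~\ref{general}, in which $-K_X$ need
not be semiample and the archimedean metric is arbitrary. As in \cite{BBDG},
no rate of convergence is obtained. Type $N$, the subject of \cite{BBDG2}, is
not treated.

\subsection{The methods}

The proof in \cite{BBDG} counts solutions of $ad-bc=\yh$ in general dyadic
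boxes by the circle method, controls the cusps by linear programming, and
reassembles the boxes by multiple Mellin integrals. The resulting constant is
then compared with Peyre's.

We use the compactness of $X(\R)$ instead. It allows us to write $N(B)$
\emph{exactly} as an integral, over a hyperplane in $(\Pic X)^\vee_\R$, of the
number of integral points in torus dilates of one \emph{bounded} region
(Proposition~\ref{region}). By dominated convergence, it is enough to bound
the integrand uniformly and to find its limit at almost every point. There are
no cusps, no uniformity is needed in the asymptotic formula, and Peyre's
constant appears in the form in which it is defined.

The torus scales both entries in a column of
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ by the same
factor. Therefore both tasks can be done by fixing the shorter column and
counting the longer one on a line. The only exponential sums occur when the
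columns have the same size, and there Cauchy's inequality suffices. For
Corollary~\ref{examples} even this step can be omitted (Remark~\ref{trivial}).

\subsection{Related work}

Lifting points and Tamagawa measures to universal torsors goes back to
Salberger \cite{Sa} and Peyre \cite{Pe2}; we include proofs of what we need.
The idea of prescribing the heights for all line bundles at once is due to
Peyre \cite[Question~4.8]{Pe4}. Bongiorno \cite{Bo1} carried it out for toric
varieties by dilating compact subsets of the real torsor. In \cite{Bo2} he
deduced \eqref{MP} for these varieties from a box bound and the hyperbola
method of \cite{PS}.

Takloo-Bighash, Tanimoto and Tschinkel \cite[\S4]{TTT} pass from such counts
to \eqref{MP} by integrating parallel to the kernel of $K_X$.
Proposition~\ref{region} and Section~\ref{sec:MP} are a version of that
passage on the torsor. Their adelic methods cover large classes of equivariant
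compactifications, but the actions considered here do not meet the hypotheses
of \cite[Theorem~1]{TTT}. Its spherical case asks for a semisimple group in
which the derived group of the stabilizer is still spherical. Its solvable
case would ask for normal crossings at the boundary of the open Borel orbit,
whereas the three components $c=0$, $d=0$, $y_1=0$ meet in codimension two.

Reading a determinant equation as a congruence is classical; this option is
discussed and set aside in \cite[\S1.5]{BBDG}. Derenthal and Gagliardi
\cite{DG} treated two families of singular spherical threefolds by elementary
counting. Averaging over the residue class in order to avoid Kloosterman sums,
as in Lemma~\ref{equi}, is also a known device; see Shparlinski \cite{Sh}.

\medskip
\noindent\emph{Notation.} For vectors, $|\cdot|$ is the maximum norm and
$\ord_p$ is the least $p$-adic valuation of an entry. The product of the
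primes dividing $q$ is $\rad q$, and $e(t)=e^{2\pi it}$. Implied constants may
depend on $X$, on $\varepsilon>0$ and on the fixed regions under discussion.

\part{The universal torsor and its measures}

In this part and the next, $X$ is any smooth projective geometrically integral
variety over $\Q$ such that $\Pic X=\Pic X_{\Qbar}$ is free of rank $r$ and
the Cox ring is \eqref{cox}, with homogeneous generators and relation. Our aim
here is the formula for $N(B)$ in Proposition~\ref{region}.

\section{Rational points in Cox coordinates}

Write $\xv=(x_1,\dots,x_{s+4})=(a,b,c,d,\yv)$, and let $\uv=(a,c)$ and
$\wv=(b,d)$ be the two columns. Let $V$ be the affine hypersurface
$ad-bc=\yh$. The torus $T=\Hom(\Pic X,\Gm)$ acts on it by
$t\xv=(t^{\deg x_i}x_i)_i$. Put $\Lambda=\Hom(\Pic X,\R)$, and for
$\xi\in\Lambda$ let $e^\xi\xv=(e^{\pair{\xi}{\deg x_i}}x_i)_i$. We define
$p^\xi\xv$ in the same way.

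We use the following standard facts on Cox rings \cite[\S1.6]{ADHL}. The
classes $\deg x_i$ generate the effective cone. There is an open subset
$\Tm\subset V$, with complement of codimension at least two, and a Zariski
locally trivial $T$-torsor $\pi\colon\Tm\to X$, such that sections of a line
bundle are the functions on $\Tm$ of the corresponding degree. For every ample
class $L$, a point of $V$ lies in $\Tm$ if and only if some section of a
positive multiple of $L$ does not vanish at it.

Fix an ample $L$, and call a set $I$ of indices \emph{relevant} if $L$ lies in
the cone spanned by $\{\deg x_i:i\in I\}$. Spaces of sections are spanned by
monomials, so $\xv\in V$ lies in $\Tm$ if and only if its \emph{support}
$\{i:x_i\ne0\}$ is relevant.

A nontrivial monomial cannot have degree zero: it would be a nonzero constant
on $V$, yet vanish at the origin. By separation of convex sets there is
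$\eta_0\in\Lambda$ with
\begin{equation}\label{eta0}
 \pair{\eta_0}{\deg x_i}>0\quad\text{for all } i.
\end{equation}

\begin{lemma}\label{support}
Suppose that $I$ is relevant and is the support of a solution of $ad-bc=\yh$
over some field. Then $I$ is the support of a point of $\Tm(\Qbar)$. The
classes $\deg x_i$, $i\in I$, generate $\Pic X$, and $L$ lies in the interior
of their cone.
\end{lemma}

\begin{proof}
Among the monomials $ad$, $bc$, $\yh$, the number of those with all variables
in $I$ is not one. They are nonconstant and have no variable in common, so
there is a solution over $\Qbar$ with support $I$. It lies in $\Tm$, so its
stabilizer in $T$ is trivial, which means that the degrees generate $\Pic X$.
Their cone contains every ample class, hence a neighborhood of $L$.
\end{proof}

Let $\Tm(\Z_p)$ be the set of $\xv\in V(\Z_p)$ whose reduction modulo $p$ has
relevant support. This is a compact open subset of $\Tm(\Q_p)$, stable under
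$T(\Z_p)$. Let $\Tm(\Z)$ be the set of $\xv\in V(\Z)$ lying in $\Tm(\Z_p)$ for
all $p$.

\begin{lemma}\label{lift}
Each fiber of $\Tm(\Q_p)\to X(\Q_p)$ meets $\Tm(\Z_p)$ in exactly one
$T(\Z_p)$-orbit. Each fiber of $\Tm(\Z)\to X(\Q)$ has exactly $2^r$ elements.
\end{lemma}

\begin{proof}
By local triviality, $\pi$ is surjective on $\Q_p$-points and on $\Q$-points.
Given $\xv\in\Tm(\Q_p)$ with support $I$, we minimize $\pair\xi L$ on the
rational polyhedron
\[
 \{\xi\in\Lambda:\pair{\xi}{\deg x_i}+\ord_p x_i\ge0\text{ for all }i\in I\}.
\]
This is nonempty by \eqref{eta0}, and $\pair\xi L$ is bounded below on it since
$I$ is relevant. By Farkas' lemma, a point $\xi$ of the polyhedron is a
minimizer if and only if the set $I_\xi$ of indices with equality is relevant.
In particular, the integral $\xi$ with $p^\xi\xv\in\Tm(\Z_p)$ are precisely
the integral minimizers.

Take a rational minimizer $\xi$. Then $p^\xi\xv$ is an integral point of $V$
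over a finite extension of $\Q_p$, and its reduction has support $I_\xi$. By
Lemma~\ref{support}, the classes $\deg x_i$ with $i\in I_\xi$ generate
$\Pic X$, so $\xi$ is integral. If $\xi'\ne\xi$ lies in the polyhedron, then
$\xi'-\xi$ is nonnegative on these classes, and hence positive on the interior
point $L$ of their cone. Thus $\xi$ is the only minimizer, which proves the
first claim.

For $\xv\in\Tm(\Q)$ the minimizer is $0$ for almost all $p$. The second claim
follows because $T(\Q)=\{\pm1\}^r\times\bigoplus_p\Hom(\Pic X,\Z)$.
\end{proof}

The next lemma is all that we need to know about the coprimality conditions.

\begin{lemma}\label{coprime}
There are functions $\theta_p(i,j,\yv)\in\{0,1\}$ of integers $i,j\ge0$ and of
$\yv\bmod p$ with the following properties. A point $\xv\in V(\Z_p)$ with
$\yh\ne0$ lies in $\Tm(\Z_p)$ if and only if
$\theta_p(\ord_p\uv,\ord_p\wv,\yv)=1$. Moreover, $\theta_p(0,0,\yv)=1$ unless
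$p$ divides at least two of the $y_k$.
\end{lemma}

\begin{proof}
Consider the classes $\deg y_k$ with $p\nmid y_k$, together with $\deg a$ if
$i=0$ and $\deg b$ if $j=0$. Let $\theta_p(i,j,\yv)$ indicate whether their
cone contains $L$. The first property holds since $\deg a=\deg c$ and
$\deg b=\deg d$. For each $k$, the divisor $y_k=0$ of $V$ meets $\Tm$, so some
relevant set omits $y_k$. This gives the second property.
\end{proof}

\section{Heights and Tamagawa measures}

\subsection{Height functions}\label{sec:height}

The Leray form of $V$ is regular and nowhere zero on the smooth locus, which
contains $\Tm$. For $a\ne0$ it is given by
\[
 \omega=a^{-1}\dd a\wedge\mathrm db\wedge\mathrm dc\wedge
 \mathrm dy_1\wedge\dots\wedge\mathrm dy_s .
\]
It defines measures $|\omega|_v$ on $V(\Q_v)$ for which proper subvarieties,
including the singular locus, are null. Its degree is
\begin{equation}\label{kappa}
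 \kappa=\deg a+\deg b+\deg y_1+\dots+\deg y_s .
\end{equation}
Identify $T$ with $\Gm^r$ and put $\mathrm dt/t=\bigwedge\mathrm dt_i/t_i$. In
a trivialization $\pi^{-1}(W)=T\times W$ over an open set $W\subset X$, we have
\begin{equation}\label{triv}
 \omega=t^\kappa\,\frac{\mathrm dt}{t}\wedge\omega_W
\end{equation}
with a volume form $\omega_W$ on $W$. For a function $f$ of degree $\kappa$, a
change of trivialization multiplies $f(1,\cdot)$ and $\omega_W$ by the same
unit. Hence $f\mapsto f(1,\cdot)\,\omega_W^{-1}$ identifies functions of
degree $\kappa$ with anticanonical sections, and $\kappa=-K_X$.

A continuous $v$-adic metric on $\omega_X^{-1}$ is therefore the same as a
continuous function $H_v\colon\Tm(\Q_v)\to\R_{>0}$ with
$H_v(t\xv)=|t^\kappa|_vH_v(\xv)$. The correspondence is
$\|\omega_W^{-1}(P)\|_v=H_v(1,P)^{-1}$. We let $H_\infty$ be any such function.
For a prime $p$ we take the one that equals $1$ on $\Tm(\Z_p)$; it exists and
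is unique by Lemma~\ref{lift}. Spreading out finitely many trivializations
\eqref{triv} shows that this is a model metric for almost all $p$. The height
attached to this adelic metric satisfies
\begin{equation}\label{height}
 H(\pi(\xv))=\prod_vH_v(\xv)=H_\infty(\xv)\qquad(\xv\in\Tm(\Z)).
\end{equation}

\begin{lemma}\label{monomial}
The heights \eqref{monheight} are of this kind, with
$H_v=\max_{M\in\Mm}|M|_v$.
\end{lemma}

\begin{proof}
Let $\xv\in\Tm(\Z_p)$. By Lemma~\ref{support}, its reduction has the same
support as a point of $\Tm(\Qbar)$. Some $M\in\Mm$ does not vanish at that
point, so $M(\xv)$ is a unit and $H_p(\xv)=1$.
\end{proof}

\subsection{Peyre's constant}

The local Tamagawa measure $\mu_v$ on $X(\Q_v)$ is given on $W(\Q_v)$ by
$\|\omega_W^{-1}\|_v\,|\omega_W|_v$. Thus \eqref{triv} says that
\begin{equation}\label{fibration}
 H_v^{-1}|\omega|_v=|\mathrm dt/t|_v\times\mu_v
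 \qquad\text{on } T(\Q_v)\times W(\Q_v).
\end{equation}
Integrating along the fibers and using Lemma~\ref{lift}, we find that
\[
 c_p:=|\omega|_p(\Tm(\Z_p))=(1-p^{-1})^r\mu_p(X(\Q_p)).
\]
Normalize Lebesgue measure on $\Lambda$ by the lattice $\Hom(\Pic X,\Z)$, and
give the hyperplanes $\Lambda_\tau=\{\xi:\pair\xi\kappa=\tau\}$ its quotient by
$\mathrm d\tau$. For $r=1$ this is a positive point mass. The Galois action on
$\Pic X_{\Qbar}$ is trivial, and $X$ is stably rational because $V$ is
rational. So there is neither a cohomological factor nor an obstruction to
weak approximation, and Peyre's constant \cite{Pe1,Pe3} is
\begin{equation}\label{peyre}
 c_X=\alpha(X)\,\mu_\infty(X(\R))\,\cfin,\qquad \cfin=\prod_pc_p,
\end{equation}
where
$\alpha(X)=\vol\{\eta\in\Lambda_1:\pair{\eta}{\deg x_i}\ge0\text{ for all }i\}$.

\subsection{An exact formula}

For $\Omega\subset V(\R)$ and $\xi\in\Lambda$, let
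\[
 \Nm_\xi(\Omega)=\#\{\xv\in\Tm(\Z)\cap e^\xi\Omega:y_1\cdots y_s\ne0\}.
\]
We call $\Omega$ a \emph{region} if it is bounded and its boundary in $V(\R)$
is $|\omega|_\infty$-null.

\begin{prop}\label{region}
There are a region $\Omega$ on which no coordinate vanishes and a number
$\varphi>0$ such that $|\omega|_\infty(\Omega)=\varphi\,\mu_\infty(X(\R))$ and
\[
 \varphi\,N(B)=\int_{\Lambda_{\log B}}\Nm_\xi(\Omega)\dd\xi
 \qquad\text{for all } B>0.
\]
\end{prop}

\begin{proof}
Complete $\kappa$ to a basis of $(\Pic X)_\R$ by very ample classes
$L_2,\dots,L_r$. Define $\psi\colon\Tm(\R)\to\Lambda$ by
\[
 \pair{\psi(\xv)}{\kappa}=\log H_\infty(\xv),\qquad
 \pair{\psi(\xv)}{L_i}=\log\max_{\deg M=L_i}|M(\xv)|,
\]
where $M$ runs over monic monomials. Then $\psi$ is continuous and
$\psi(e^\xi\xv)=\psi(\xv)+\xi$. Scale $\eta_0$ in \eqref{eta0} so that
$\eta_0\in\Lambda_1$, and take a compact parallelepiped $F\subset\Lambda_0$ of
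positive measure. Put
\[
 F^-=F-\R_{\ge0}\,\eta_0,\qquad
 \Omega=\{\xv\in\psi^{-1}(F^-):x_1\cdots x_{s+4}\ne0\},\qquad
 \varphi=2^r\vol F.
\]

Since $X(\R)$ is compact, there is a compact set $K\subset\Tm(\R)$ with
$\Tm(\R)=\bigcup_\xi e^\xi K$. Then $\psi^{-1}(F)$ lies in the union of the
$e^\xi K$ with $\xi\in F-\psi(K)$, so it is bounded. For $\tau\ge0$, the map
$e^{-\tau\eta_0}$ does not increase the size of any coordinate. Hence $\Omega$
is bounded.

Each fiber of $\Tm(\R)\to X(\R)$ has $2^r$ components. On each of them, $\psi$
is a bijection onto $\Lambda$ that takes $|\mathrm dt/t|_\infty$ to Lebesgue
measure. So for Borel sets $S\subset\Lambda$, \eqref{fibration} gives
\[
 |\omega|_\infty(\psi^{-1}(S))
 =2^r\mu_\infty(X(\R))\int_Se^{\pair\xi\kappa}\dd\xi .
\]
For $S=F^-$ the integral is $\vol F$, which gives the measure of $\Omega$. The
boundary of $\Omega$ lies in the union of $\psi^{-1}(\partial F^-)$ and the
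coordinate hyperplanes, so it is null.

Finally, let $\xv\in\Tm(\Z)$ have nonzero coordinates. Then
$\xv\in e^\xi\Omega$ if and only if $\xi\in\psi(\xv)-F+\R_{\ge0}\,\eta_0$. This
set meets $\Lambda_{\log B}$ in a translate of $-F$ if $H_\infty(\xv)\le B$,
and does not meet it otherwise. Now sum over $\xv$, and use Lemma~\ref{lift}
and \eqref{height}.
\end{proof}

\part{The asymptotic formula}

We bound $\Nm_\xi(\Omega)$ for all $\xi$ in Section~\ref{sec:upper} and
evaluate it along rays in Section~\ref{sec:boxes}. The two results are
combined in Section~\ref{sec:MP}.

\section{An upper bound}\label{sec:upper}

\begin{lemma}\label{matrices}
Let $m$ be a nonzero integer and $A,D>0$. The number of integer solutions of
$ad-bc=m$ with $|\uv|\le A$ and $|\wv|\le D$ is at most
$24AD\sum_{q\mid m}q^{-1}$.
\end{lemma}

\begin{proof}
By symmetry we may assume $A\le D$. Write $\uv=q\uv'$ with $\uv'$ primitive, so
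that $q\mid m$. Two solutions with the same $\uv$ differ in $\wv$ by an integer
multiple of $\uv'$. Hence there are at most $1+2D/|\uv'|\le3D/|\uv'|$ of them.
For each $n\le A/q$ there are at most $8n$ vectors $\uv'$ with $|\uv'|=n$, so
each $q$ contributes at most $24AD/q$.
\end{proof}

\begin{prop}\label{upper}
Let $A,D,Y_1,\dots,Y_s>0$, put $Y=Y_1\cdots Y_s$, and let $g,l$ be positive
integers. The number of $\xv\in V(\Z)$ with
\[
 |\uv|\le A,\quad|\wv|\le D,\quad0<|y_k|\le Y_k\ \ (1\le k\le s),\quad
 g\mid\uv,\quad l\mid\wv
\]
is $O\bigl(ADY(gl)^{-1}(\rad gl)^{-1/3}\bigr)$, with a constant depending only
on $s$.
\end{prop}

\begin{proof}
Necessarily $gl\mid\yh$. By Lemma~\ref{matrices}, applied to $\uv/g$ and
$\wv/l$, the number is at most
\[
 \frac{24AD}{gl}\sum_{q\ge1}\frac1q\,
 \#\{\yv:0<|y_k|\le Y_k,\ q\mid\yh,\ gl\mid\yh\}.
\]
If $n\mid\yh$, then $\rad n=n_1\cdots n_s$ with $n_k\mid y_k$. There are
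$O((\rad n)^{1/3})$ such factorizations, and each allows at most $2^sY/\rad n$
vectors $\yv$. Thus $n\mid\yh$ holds for $O(Y(\rad n)^{-2/3})$ of them. Taking
the geometric mean of this bound for $n=q$ and $n=gl$, we see that the
cardinality above is $O(Y(\rad q)^{-1/3}(\rad gl)^{-1/3})$. Finally,
$\sum_qq^{-1}(\rad q)^{-1/3}=\prod_p(1+O(p^{-4/3}))$ converges.
\end{proof}

\section{Counting in dilated regions}\label{sec:boxes}

This section is devoted to the following result.

\begin{prop}\label{limit}
Fix $\eta\in\Lambda_1$ with $\pair{\eta}{\deg x_i}>0$ for all $i$. For every
region $\Omega$,
\[
 \lim_{B\to\infty}B^{-1}\Nm_{\eta\log B}(\Omega)=\cfin\,|\omega|_\infty(\Omega).
\]
\end{prop}

We prepare the proof with one lemma for the error term and one for the main
term.

\subsection{A linear congruence}

Let $J$ be a finite set of consecutive integers. For coprime integers $a\ne0$
and $c$, put
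\[
 E(a,c,m)=\#\{b\in J:bc\equiv-m\bmod a\}-\#J/|a|.
\]
Clearly $|E(a,c,m)|\le1$. Any averaging over $m$ improves on this.

\begin{lemma}\label{equi}
Let $A,M\ge2$, and let $(z_m)$ be complex numbers supported on $|m|\le M$.
Then, uniformly in $J$,
\[
 \sum_{\substack{0<|a|\le A,\ |c|\le A\\ \gcd(a,c)=1}}
 \Bigl|\sum_mz_mE(a,c,m)\Bigr|
 \ll(AM)^\varepsilon\bigl(A^2\|z\|_2+A^{3/2}\|z\|_1\bigr).
\]
\end{lemma}

\begin{proof}
We may restrict to $a>0$. Let $\bar c$ be the inverse of $c$ modulo $a$, and put
$Z(t)=\sum_mz_me(mt)$. By orthogonality,
\[
 \sum_mz_mE(a,c,m)=\sum_{\substack{-a/2<n\le a/2\\ n\ne0}}
 \Bigl(\frac1a\sum_{b\in J}e\Bigl(\frac{nb}a\Bigr)\Bigr)
 Z\Bigl(\frac{n\bar c}a\Bigr),
\]
and the factor in parentheses has modulus at most $1/|n|$. Fix $n$ with
$0<|n|\le A$. Each class modulo $a$ contains $\bar c$ for at most $3A/a$ values
of $c$. Hence, by orthogonality and the divisor bound,
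\begin{align*}
 \sum_{a,c}\Bigl|Z\Bigl(\frac{n\bar c}a\Bigr)\Bigr|^2
 &\le\sum_{a\le A}\frac{3A}a\sum_{t\bmod a}\Bigl|Z\Bigl(\frac{nt}a\Bigr)\Bigr|^2
 \le3A\sum_{m,m'}|z_mz_{m'}|\,\#\{a\le A:a\mid n(m-m')\}\\
 &\ll A^2\|z\|_2^2+A(AM)^\varepsilon\|z\|_1^2 .
\end{align*}
Apply Cauchy's inequality to the $O(A^2)$ pairs $(a,c)$, and sum over $n$ with
weight $1/|n|$.
\end{proof}

\subsection{Local densities}

We apply M\"obius inversion to the column $\wv$ only. With $\theta_p$ as in
Lemma~\ref{coprime} and $\theta_p(i,-1,\yv)=0$, define
\[
 \lambda_p(i,j,\yv)=\mathbf 1_{p^{i+j}\mid\yh}\cdot
 \bigl(\theta_p(i,j,\yv)-\theta_p(i,j-1,\yv)\bigr),\qquad
 \bar\lambda_p(i,j)=\int_{\Z_p^s}\lambda_p(i,j,\yv)\dd\yv .
\]
Then $|\lambda_p|\le1$. If $\xv\in V(\Z_p)$ and $\yh\ne0$, then
$\ord_p\uv+\ord_p\wv\le\ord_p\yh$, and by telescoping
\begin{equation}\label{moebiusp}
 \mathbf 1_{\Tm(\Z_p)}(\xv)
 =\sum_{0\le j\le\ord_p\wv}\lambda_p(\ord_p\uv,j,\yv).
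\end{equation}
For positive integers $g,l$ and $\yv\in(\Z\setminus\{0\})^s$, put
\[
 \lambda(g,l,\yv)=\prod_p\lambda_p(\ord_pg,\ord_pl,\yv),\qquad
 \bar\lambda(g,l)=\prod_p\bar\lambda_p(\ord_pg,\ord_pl).
\]
Note that $\lambda(g,l,\yv)=0$ unless $gl\mid\yh$. For $\xv\in V(\Z)$ with
$y_1\cdots y_s\ne0$, the product of \eqref{moebiusp} over all $p$ reads
\begin{equation}\label{moebius}
 \mathbf 1_{\Tm(\Z)}(\xv)=\sum_{l\mid\wv}\lambda(\gcd\uv,l,\yv).
\end{equation}

\begin{lemma}\label{density}
{\rm(a)} Fix $g,l$ and bounded intervals $I_1,\dots,I_s$. As all
$Y_k\to\infty$,
\[
 \frac1{Y_1\cdots Y_s}\sum_{0\ne y_k\in Y_kI_k}\lambda(g,l,\yv)
 \longrightarrow\bar\lambda(g,l)\,|I_1|\cdots|I_s| .
\]
{\rm(b)} We have $\zeta(2)^{-1}\sum_{g,l}\bar\lambda(g,l)/(gl)=\cfin$. The
series and the product $\cfin$ converge absolutely.
\end{lemma}

\begin{proof}
By Lemma~\ref{coprime}, $\bar\lambda_p(0,0)=1+O(p^{-2})$. For $(i,j)\ne(0,0)$
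the integrand vanishes unless $p\mid y_1\cdots y_s$, so
$|\bar\lambda_p(i,j)|\le s/p$.

(a) Let $P>gl$. The product of the $\lambda_p$ over $p\le P$ is periodic in
$\yv$, and its mean value is the product of the corresponding $\bar\lambda_p$.
It agrees with $\lambda(g,l,\yv)$ unless a prime $p>P$ divides two of the
$y_k$. This happens for $O(Y_1\cdots Y_s/P)$ vectors $\yv$. Let first the $Y_k$
and then $P$ tend to infinity.

(b) By the bounds above, the left hand side converges absolutely and equals
the absolutely convergent product of the factors
\begin{equation}\label{euler}
 (1-p^{-2})\sum_{i,j\ge0}p^{-i-j}\,\bar\lambda_p(i,j).
\end{equation}
To see that \eqref{euler} is $c_p$, integrate \eqref{moebiusp} against
$|\omega|_p$. Fix $i,j$ and $\yv$ with $p^{i+j}\mid\yh$. The $\uv$ with
$\ord_p\uv=i$ have measure $(1-p^{-2})p^{-2i}$. Fix one, and suppose by the
symmetry of the rows that $\ord_pa=i$. Every $b\in p^j\Z_p$ gives
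$d=(\yh+bc)/a\in p^j\Z_p$. So the solutions $\wv$ with $p^j\mid\wv$ have
measure $\int_{p^j\Z_p}|a|_p^{-1}\dd b=p^{i-j}$. Multiplying, integrating over
$\yv$ and summing over $i,j$, we obtain \eqref{euler}.
\end{proof}

\subsection{Proof of Proposition~\ref{limit}}

Put
\[
 A=B^{\pair{\eta}{\deg a}},\quad D=B^{\pair{\eta}{\deg b}},\quad
 Y_k=B^{\pair{\eta}{\deg y_k}},\quad Y=Y_1\cdots Y_s .
\]
These are fixed positive powers of $B$. We have $ADY=B$ by \eqref{kappa}, and
$\prod_kY_k^{h_k}=AD$ by homogeneity. The hypotheses on $X$ are invariant
under renaming $(a,b,c,d)$ as $(d,c,b,a)$, so we may assume that $A\le D$.

On the set $a\ne0$ we use the coordinates $(a,b,c,\yv)$. Suppose first that
$\Omega$ is a box $I_a\times I_b\times I_c\times I_1\times\dots\times I_s$ in
these coordinates, with $I_a$ bounded away from $0$. By \eqref{moebius},
\[
 \Nm_{\eta\log B}(\Omega)=\sum_{g,l}S_{g,l},
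\]
where $S_{g,l}$ is the sum of $\lambda(g,l,\yv)$ over the $\xv\in V(\Z)$ in the
dilated box with $y_1\cdots y_s\ne0$, $\gcd\uv=g$ and $l\mid\wv$.
Proposition~\ref{upper} gives $S_{g,l}/B\ll(gl)^{-1}(\rad gl)^{-1/3}$, which is
summable. So we may take the limit term by term.

Fix $g$ and $l$. We divide $\uv$ by $g$ and $\wv$ by $l$, and eliminate $d$.
With $J=\Z\cap(D/l)I_b$, this yields
\[
 S_{g,l}=\sum_{\substack{a\in(A/g)I_a,\ c\in(A/g)I_c\\ \gcd(a,c)=1}}
 \ \sum_mz_m\Bigl(\frac{\#J}{|a|}+E(a,c,m)\Bigr),\qquad
 z_m=\sum_{\substack{0\ne y_k\in Y_kI_k\\ \yh=glm}}\lambda(g,l,\yv).
\]
Here $m\ll AD\le B$ and $\|z\|_1\ll Y$. Since $h_1\ge1$, the numbers
$m,y_2,\dots,y_s$ determine $y_1$ up to sign. Hence $z_m\ll Y/Y_1$, and so
$\|z\|_2\ll YY_1^{-1/2}$. By Lemma~\ref{equi} and $A\le D$, the terms $E$
contribute
\begin{equation}\label{error}
 \ll B^\varepsilon A^2Y\bigl(Y_1^{-1/2}+A^{-1/2}\bigr)=o(B)
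\end{equation}
if $\varepsilon$ is small enough. What remains is the product of $\#J$,
$\sum_{a,c}|a|^{-1}$ and $\sum_mz_m$. We have $\#J=|I_b|D/l+O(1)$. Coprime
pairs have density $\zeta(2)^{-1}$ in dilated rectangles, so
\[
 \sum_{a,c}\frac1{|a|}
 =\Bigl(\frac{|I_c|}{\zeta(2)}\int_{I_a}\frac{\mathrm da}{|a|}+o(1)\Bigr)\frac Ag .
\]
The third factor is evaluated in Lemma~\ref{density}(a). Altogether,
\[
 \frac{S_{g,l}}B\longrightarrow
 \frac{\bar\lambda(g,l)}{\zeta(2)\,gl}\,|\omega|_\infty(\Omega),
\]
and Lemma~\ref{density}(b) proves the proposition for boxes.

Now let $\Omega$ be any region, and let $\delta>0$. The part of $\Omega$ with
$|a|>\delta$ is Jordan measurable in the coordinates $(a,b,c,\yv)$. The
proposition holds for it, by approximation from inside and outside with finite
disjoint unions of boxes. It also holds for the part with $|a|\le\delta<|c|$,
because the map $(a,b,c,d)\mapsto(c,d,-a,-b)$ commutes with $T$ and preserves
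$\Tm(\Z)$ and $|\omega|_\infty$. By Proposition~\ref{upper}, the remaining part
$|\uv|\le\delta$ contributes $O(\delta B)$ points. Since the set $\uv=0$ is
null, the proposition follows on letting $\delta\to0$. \qed

\section{The Manin--Peyre conjecture}\label{sec:MP}

\begin{theorem}\label{general}
Let $X$ be a smooth projective geometrically integral variety over $\Q$ with
$\Pic X=\Pic X_{\Qbar}\cong\Z^r$ and Cox ring \eqref{cox}. Let $H$ be a height
as in Section~\ref{sec:height}, with any continuous archimedean metric. Then
\eqref{MP} holds with Peyre's constant \eqref{peyre}.
\end{theorem}

\begin{proof}
Take $\Omega$ and $\varphi$ from Proposition~\ref{region}. For $B>1$, the
substitution $\xi=\eta\log B$ gives
\[
 \frac{\varphi\,N(B)}{B(\log B)^{r-1}}
 =\int_{\Lambda_1}\frac{\Nm_{\eta\log B}(\Omega)}{B}\dd\eta .
\]
Choose $C\ge2$ with $|\xv|\le C$ on $\Omega$. By \eqref{kappa} and
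Proposition~\ref{upper} with $g=l=1$, the integrand is bounded uniformly in
$\eta$ and $B$. No coordinate vanishes on $\Omega$, so the integrand is zero
unless
\begin{equation}\label{supp}
 \pair{\eta}{\deg x_i}\ge-\frac{\log C}{\log B}\qquad\text{for all } i.
\end{equation}
For $B\ge C$ this confines $\eta$ to a fixed compact set. Indeed, the classes
$\deg a$, $\deg b$, $\deg y_k$ span $(\Pic X)_\R$, and the values of $\eta$ on
them are at least $-1$ and have sum $1$.

If $\pair{\eta}{\deg x_i}<0$ for some $i$, the integrand vanishes for large $B$
by \eqref{supp}. If all these numbers are positive, it tends to
$\cfin\,\varphi\,\mu_\infty(X(\R))$ by Propositions~\ref{limit} and
\ref{region}. The remaining $\eta$ form a null subset of $\Lambda_1$, since no
$\deg x_i$ is zero. By dominated convergence the integral tends to
$\varphi\,\alpha(X)\,\mu_\infty(X(\R))\,\cfin=\varphi\,c_X$.
\end{proof}

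\begin{remark}\label{trivial}
If $\deg a\ne\deg b$, then Lemma~\ref{equi} is not needed. The $\eta$ with
$\pair{\eta}{\deg a}=\pair{\eta}{\deg b}$ form a null subset of $\Lambda_1$. For
all others we may assume $A=o(D)$, and the bound $|E|\le1$ replaces
\eqref{error} by $O(A^2Y)=o(B)$. This applies to all nine varieties in
Corollary~\ref{examples}.
\end{remark}

\part{Application to spherical varieties}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{examples}}
\label{sec:sph}

It remains to match our setting with that of \cite{BBDG}. A smooth projective
spherical variety has a free Picard group of finite rank, and its Cox ring is
described by Brion \cite[Theorem~4.3.2]{Br} and Gagliardi
\cite[Theorem~3.6]{Ga}. In semisimple rank one and type $T$, and in the
notation of \cite[\S10.2]{BBDG}, the description is as follows. The two colors
give generators $x_{11},x_{21}$ and $x_{12},x_{22}$, where the two members of
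each pair have the same degree. The invariant prime divisors give generators
$x_{0j}$ and $x_{3j}$. The only relation is
\[
 x_{11}x_{12}-x_{21}x_{22}=\prod_jx_{3j}^{h_{3j}} .
\]
By a split form over $\Q$ we mean one with $\Pic X=\Pic X_{\Qbar}$ for which
this presentation holds over $\Q$. This is the setting of
\cite[Theorem~10.1]{BBDG}, whose counting problem is posed on this equation.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $(a,b,c,d)=(x_{11},x_{22},x_{21},x_{12})$. Let $\yv$ list the $x_{3j}$,
followed by the $x_{0j}$ with exponent zero. The monomial $\yh$ is not
constant, for otherwise $ad$ would be a nonconstant regular function on $X$.
So the Cox ring is \eqref{cox}, and the claim follows from Lemma~\ref{monomial}
and Theorem~\ref{general}.
\end{proof}

The metric of \cite[\S\S3.1--3.2]{BBDG} is defined by a base point free family
of anticanonical sections whose ratios are those of certain monic monomials
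$x^{D(\sigma)}$. Under the identification in Section~\ref{sec:height}, these
sections are the $x^{D(\sigma)}$ up to a common factor in $\Q^\times$. By the
product formula, such a factor changes neither the height nor the Tamagawa
number. Hence \cite[Theorem~10.1]{BBDG} is contained in the case
$\Mm=\{x^{D(\sigma)}\}$ of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{examples}]
By their construction in \cite[\S\S11--13]{BBDG}, the varieties
$X_1,\dots,X_8$ and the crepant resolution $\widetilde X^\dagger$ of
$X^\dagger$ are smooth projective split spherical varieties of semisimple rank
one and type $T$, with the heights just described. The counting function and
Peyre's constant of $X^\dagger$ are those of $\widetilde X^\dagger$. So
Theorem~\ref{main} applies in each case.
\end{proof}

\begin{thebibliography}{BBDG2}

\bibitem[ADHL]{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface,
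\emph{Cox rings}, Cambridge Stud. Adv. Math. 144, Cambridge University Press,
2015.

\bibitem[BBDG]{BBDG} V.~Blomer, J.~Br\"udern, U.~Derenthal and G.~Gagliardi,
\emph{The Manin--Peyre conjecture for smooth spherical Fano varieties of
semisimple rank one}, Forum Math. Sigma 12 (2024), e11; arXiv:2004.09357.

\bibitem[BBDG2]{BBDG2} V.~Blomer, J.~Br\"udern, U.~Derenthal and G.~Gagliardi,
\emph{The Manin--Peyre conjecture for smooth spherical Fano threefolds},
arXiv:2203.14841.

\bibitem[Bo1]{Bo1} N.~Bongiorno, \emph{Multi-height analysis of rational points
of toric varieties}, arXiv:2412.04226.

\bibitem[Bo2]{Bo2} N.~Bongiorno, \emph{The multi-height distribution implies
the Batyrev--Manin principle}, arXiv:2603.13938.

\bibitem[Br]{Br} M.~Brion, \emph{The total coordinate ring of a wonderful
variety}, J. Algebra 313 (2007), 61--99.

\bibitem[DG]{DG} U.~Derenthal and G.~Gagliardi, \emph{Manin's conjecture for
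certain spherical threefolds}, Adv. Math. 337 (2018), 39--82.

\bibitem[FMT]{FMT} J.~Franke, Yu.~I.~Manin and Yu.~Tschinkel, \emph{Rational
points of bounded height on Fano varieties}, Invent. Math. 95 (1989), 421--435.

\bibitem[Ga]{Ga} G.~Gagliardi, \emph{The Cox ring of a spherical embedding},
J. Algebra 397 (2014), 548--569.

\bibitem[Pe1]{Pe1} E.~Peyre, \emph{Hauteurs et mesures de Tamagawa sur les
vari\'et\'es de Fano}, Duke Math. J. 79 (1995), 101--218.

\bibitem[Pe2]{Pe2} E.~Peyre, \emph{Terme principal de la fonction z\^eta des
hauteurs et torseurs universels}, Ast\'erisque 251 (1998), 259--298.

\bibitem[Pe3]{Pe3} E.~Peyre, \emph{Points de hauteur born\'ee, topologie
ad\'elique et mesures de Tamagawa}, J. Th\'eor. Nombres Bordeaux 15 (2003),
319--349.

\bibitem[Pe4]{Pe4} E.~Peyre, \emph{Beyond heights: slopes and distribution of
rational points}, arXiv:1806.11437.

\bibitem[PS]{PS} M.~Pieropan and D.~Schindler, \emph{Hyperbola method on toric
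varieties}, J. \'Ec. polytech. Math. 11 (2024), 107--157.

\bibitem[Sa]{Sa} P.~Salberger, \emph{Tamagawa measures on universal torsors and
points of bounded height on Fano varieties}, Ast\'erisque 251 (1998), 91--258.

\bibitem[Sh]{Sh} I.~E.~Shparlinski, \emph{Distribution of modular inverses and
multiples of small integers and the Sato--Tate conjecture on average},
arXiv:math/0608596.

\bibitem[TTT]{TTT} R.~Takloo-Bighash, S.~Tanimoto and Yu.~Tschinkel,
\emph{Manin's conjecture for equivariant compactifications of algebraic groups
and homogeneous spaces}, arXiv:2612.37749.

\end{thebibliography}

\end{document}
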